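\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\rd}{\mathrm{d}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{mainth}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Close returns and equidistribution]{Close returns of a critical
point and equidistribution towards the activity current}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Okuyama's theorem that, in any holomorphic family
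of rational functions with a marked critical point $c$, the parameters at
which $c$ is periodic equidistribute towards the activity current $T_c$,
whether the period is required to divide $n$ or to equal $n$. The only
dynamical input is an elementary inequality: if $c$ returns very close to
itself at time $m$, then it returns at a comparable distance at every
multiple of $m$. This inequality replaces both the Fatou--Julia theory and
the dynatomic polynomials of the original proof.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The instability of a critical orbit in a holomorphic family of rational
functions is measured by a positive closed current on the parameter space.
Levin \cite{Levin} approximated this current, for the family $z^d+\lambda$,
by the parameters at which the critical point is periodic. Dujardin--Favre
\cite[Theorem 4.2]{DF} treated periodic and preperiodic critical points in
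general families, under a hypothesis on the parameter space, and Okuyama
\cite[Theorem 1]{Okuyama} removed that hypothesis in the periodic case.
The purpose of this article is to simplify the proof of Okuyama's theorem.

\subsection{The equidistribution theorem}

Throughout, $\Lambda$ is a connected complex manifold and
$f:\Lambda\times\bP^1\to\bP^1$ is a holomorphic map such that each
$f_\lambda:=f(\lambda,\cdot)$ has degree $d>1$. A \emph{marked critical
point} is a holomorphic map $c:\Lambda\to\bP^1$ such that $c(\lambda)$ is
critical for $f_\lambda$ for all $\lambda$. Write
$F_n(\lambda):=f_\lambda^n(c(\lambda))$ for $n\in\bN=\{1,2,\ldots\}$.

\begin{definition}[periodic loci]
Let $\Per_c(n)$ be the divisor of the equation $F_n=c$, viewed as a current
of integration on $\Lambda$; it is understood to be $0$ if $F_n\equiv c$.
Let $Z_n$ be its support, and put
\begin{gather*}
 \Per_c^*(n):=\sum_V\ord_V(\Per_c(n))\,[V],
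\end{gather*}
where $V$ runs over those irreducible components of $Z_n$ which lie in no
$Z_m$ with $m\mid n$ and $m<n$. These are the irreducible components of the
closure of $Z_n\setminus\bigcup_{m\mid n,\,m<n}Z_m$.
\end{definition}

\begin{definition}[{activity current, \cite[\S 3]{DF}}]
With $\omega$ the Fubini--Study form of mass one on $\bP^1$, put
$T_c:=\lim_{n\to\infty}d^{-n}F_n^*\omega$. We recall in Section
\ref{sec:reduction} why this limit exists.
\end{definition}

\begin{mainth}[Okuyama]\label{th:main}
For all $\Lambda$, $f$, and $c$ as above, in the sense of currents on
$\Lambda$,
\begin{gather}
 \lim_{n\to\infty}\frac{\Per_c(n)}{d^n+1}=T_c\quad\text{and}\label{eq:per}\\
 \lim_{n\to\infty}\frac{\Per_c^*(n)}{d^n+1}=T_c.\label{eq:exact}
\end{gather}
\end{mainth}

\begin{remark}
Suppose that $F_m\equiv c$ for some $m$. Then $F_n^*\omega$ and $\Per_c(n)$
are periodic in $n$, and $0\le\Per_c^*(n)\le\Per_c(n)$, so both sides of
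\eqref{eq:per} and \eqref{eq:exact} vanish. \emph{From now on we assume that
$F_n\not\equiv c$ for all $n\in\bN$.}
\end{remark}

\subsection{The method and earlier work}

The proof in \cite{Okuyama} has two dynamical ingredients. The first is a
lower bound for the distance from a non-periodic critical point to its $n$th
iterate. It is obtained from a lemma of Przytycki \cite[Lemma 1]{Przytycki}
for points in the Julia set, and from the Denjoy--Wolff theorem for points in
the Fatou set. The version for families by Gauthier--Vigny
\cite[Lemma 3.1]{GV} also argues by cases, according to the position of the
point in the Fatou and Julia sets. The second ingredient is a decomposition
of $\Per_c(n)$ by exact periods, which is derived from dynatomic polynomials
and the description of their zeros.

Here both are replaced by Lemma \ref{th:return}. Its proof is Przytycki's
trapping argument, but instead of deducing normality from the trap, we record
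that the trapped orbit stays \emph{away} from the critical point. Two close
returns, at times $m$ and $n$, can then be compared at time $mn$, and this
gives the lower bound with no case distinction. The same lemma controls the
multiplicities needed for \eqref{eq:exact}. It is an archimedean analogue of
the rigid divisibility of critical orbits in arithmetic dynamics
(see \cite{Rice}).

The frame of the proof is not new. The passage to potentials is from
\cite{DF}. The plan of estimating them one parameter at a time, and of
discarding the lower periods as an error $O(d^{n/2})$, is from
\cite{Okuyama}. Lemma \ref{th:mean} is a special case of the classical
compactness theorem for subharmonic functions
\cite[Theorem 4.1.9]{Hormander}, and we prove it directly. Thus we use no
theorem of complex dynamics, and from pluripotential theory only the
sub-mean value inequality and the Poincar\'e--Lelong formula
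$\rd\rd^c\log|h|=[h=0]$ for holomorphic $h\not\equiv0$ (see \cite{Demailly}).

\subsection{Organization of this article}

Section \ref{sec:reduction} restates \eqref{eq:per} in terms of potentials.
Section \ref{sec:return} contains the inequality on close returns, and
Section \ref{sec:exact} applies it to multiplicities. Theorem \ref{th:main}
is proved in Section \ref{sec:proof}.

\section{A reduction to potentials}\label{sec:reduction}

\begin{notation}
For $p,q\in\bC^2\setminus\{0\}$ representing $z,w\in\bP^1$, write
$p\wedge q:=\det(p,q)$ and $[z,w]:=|p\wedge q|/(\|p\|\|q\|)\le1$. This is the
chordal metric, that is, the Euclidean distance on a round sphere of diameter
one in $\bR^3$. We take $\rd\rd^c=(i/\pi)\partial\bar\partial$, and put
\begin{gather*}
 \delta_n(\lambda):=[F_n(\lambda),c(\lambda)],
 \quad\text{so that}\quad Z_n=\{\delta_n=0\}.
\end{gather*}
\end{notation}

Theorem \ref{th:main} is local on $\Lambda$. Let $U\Subset\Lambda$ be a
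coordinate ball so small that, near $\overline{U}$, the map $c$ lifts to a
holomorphic map $\tilde c$ into $\bC^2\setminus\{0\}$, and $f$ lifts to a
holomorphic family of homogeneous polynomial maps
$\tilde f_\lambda:\bC^2\to\bC^2$ of degree $d$ which vanish only at the
origin. Put $\tilde F_n(\lambda):=\tilde f_\lambda^n(\tilde c(\lambda))$ and
\begin{gather*}
 u_n:=d^{-n}\log|\tilde F_n\wedge\tilde c|,\qquad
 g_n:=d^{-n}\log\bigl(\|\tilde F_n\|\|\tilde c\|\bigr).
\end{gather*}
Then
\begin{gather}
 g_n-u_n=-d^{-n}\log\delta_n\ge0.\label{eq:gap}
\end{gather}
The holomorphic function $\tilde F_n\wedge\tilde c$ is a local equation of
$\Per_c(n)$, so $u_n$ is plurisubharmonic and $\rd\rd^cu_n=d^{-n}\Per_c(n)$
on $U$.

By homogeneity and compactness, $\log\|\tilde f_\lambda(p)\|-d\log\|p\|$ is
bounded on $\overline{U}\times(\bC^2\setminus\{0\})$. Hence
$\sup_{\overline{U}}|g_{n+1}-g_n|=O(d^{-n})$, and $g_n$ converges uniformly on
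$\overline{U}$ to a continuous function $g$. Since
$F_n^*\omega=\rd\rd^c\log\|\tilde F_n\|$, the limit $T_c$ exists and equals
$\rd\rd^cg$ on $U$. Therefore \eqref{eq:per} follows once we show that
\begin{gather}
 \lim_{n\to\infty}(g_n-u_n)=0\quad\text{in }L^1_{\loc}(U).
 \tag{\ref{eq:per}$'$}\label{eq:potential}
\end{gather}

\section{Close returns of a critical point}\label{sec:return}

There is a constant $L\ge1$ such that for all $\lambda\in\overline{U}$ and
$z,w\in\bP^1$,
\begin{gather*}
 [f_\lambda(z),f_\lambda(w)]\le L[z,w]\quad\text{and}\quad
 [f_\lambda(z),f_\lambda(c(\lambda))]\le L[z,c(\lambda)]^2.
\end{gather*}
This is Taylor's formula along great circles: the first and second
derivatives of $f_\lambda$ are bounded on the compact set
$\overline{U}\times\bP^1$, and the first vanishes at $c(\lambda)$. Using the
second inequality once and the first $m-1$ times, we obtain
\begin{gather}
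 [f_\lambda^m(z),F_m(\lambda)]\le L^m[z,c(\lambda)]^2
 \quad\text{for all }m\in\bN.\label{eq:quadratic}
\end{gather}

\begin{definition}
An integer $m\in\bN$ is a \emph{close return} at $\lambda\in U$ if
$L^m\delta_m(\lambda)\le1/5$.
\end{definition}

\begin{lemma}\label{th:return}
If $m$ is a close return at $\lambda$, then for all $k\in\bN$,
\begin{gather*}
 \tfrac12\delta_m(\lambda)\le\delta_{km}(\lambda)\le\tfrac32\delta_m(\lambda).
\end{gather*}
\end{lemma}

\begin{proof}
This is clear for $k=1$. If it holds for $k$, then the triangle inequality
and \eqref{eq:quadratic} with $z=F_{km}(\lambda)$ give, at $\lambda$,
\begin{gather*}
 |\delta_{(k+1)m}-\delta_m|\le[F_{(k+1)m},F_m]\le L^m\delta_{km}^2
 \le\tfrac94L^m\delta_m^2\le\tfrac12\delta_m.\qedhere
\end{gather*}
\end{proof}

\begin{lemma}\label{th:lower}
If $\lambda\in U$ and $c(\lambda)$ is not periodic under $f_\lambda$, then
$\inf_{n\in\bN}L^n\delta_n(\lambda)>0$.
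\end{lemma}

\begin{proof}
We may suppose that there is a close return $m$ at $\lambda$. If $n$ is any
close return at $\lambda$, then Lemma \ref{th:return}, applied to $m$ and to
$n$, gives
\begin{gather*}
 \tfrac12\delta_m(\lambda)\le\delta_{mn}(\lambda)\le\tfrac32\delta_n(\lambda).
\end{gather*}
Hence $L^n\delta_n(\lambda)\ge\min\{1/5,\delta_m(\lambda)/3\}>0$ for all
$n\in\bN$.
\end{proof}

\section{On the difference $\Per_c(n)-\Per_c^*(n)$}\label{sec:exact}

\begin{lemma}\label{th:difference}
For all $n\in\bN$, as divisors on $\Lambda$,
\begin{gather*}
 0\le\Per_c(n)-\Per_c^*(n)\le\sum_{1\le m\le n/2}\Per_c(m).
\end{gather*}
\end{lemma}

\begin{proof}
By definition, the difference is the sum of $\ord_V(\Per_c(n))[V]$ over the
irreducible components $V$ of $Z_n$ which lie in $Z_m$ for some proper
divisor $m$ of $n$. Fix such $V$ and $m$, noting that $m\le n/2$, and take
$U$ around a point $\lambda_0\in V$. As $\delta_m(\lambda_0)=0$, the integer
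$m$ is a close return at every parameter near $\lambda_0$. By Lemma
\ref{th:return}, $\delta_m\le2\delta_n$ near $\lambda_0$, that is,
\begin{gather*}
 |\tilde F_m\wedge\tilde c|
 \le\frac{2\|\tilde F_m\|}{\|\tilde F_n\|}\,|\tilde F_n\wedge\tilde c|.
\end{gather*}
The quotient of norms is bounded, so
$\ord_V(\Per_c(n))\le\ord_V(\Per_c(m))$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{A basic fact on subharmonic functions}

\begin{lemma}\label{th:mean}
On an open set $U\subset\bR^s$, let $g_n$ be continuous functions converging
uniformly to $g$, and let $u_n\le g_n$ be subharmonic functions. If
$g_n-u_n\to0$ at each point of a dense subset $D$ of $U$, then $g_n-u_n\to0$
in $L^1_{\loc}(U)$.
\end{lemma}

\begin{proof}
Let $Q\subset U$ be a closed cube, and let $\eta$ be the modulus of
continuity of $g$ on a compact neighborhood of $Q$ in $U$. Cut $Q$ into
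congruent cubes $Q_j$ of small diameter $r$, and choose $a_j\in Q_j\cap D$.
The closed ball $B_j$ of center $a_j$ and radius $r$ contains $Q_j$, and its
volume is $\kappa|Q_j|$, where $\kappa$ depends only on $s$. Since
$g_n-u_n\ge0$, the sub-mean value inequality gives
\begin{gather*}
 \int_Q(g_n-u_n)\le\sum_j\int_{B_j}(g_n-u_n)
 \le\sum_j\int_{B_j}\bigl(g_n-u_n(a_j)\bigr).
\end{gather*}
As $n\to\infty$, the last sum tends to
$\sum_j\int_{B_j}(g-g(a_j))\le\kappa|Q|\eta(r)$. Now let $r\to0$.
\end{proof}

\subsection{The two convergences}

\begin{proof}[Proof of \eqref{eq:per}]
Each $Z_n$ is a Lebesgue null set, so $D:=U\setminus\bigcup_nZ_n$ is dense in
$U$. At each $\lambda\in D$ the point $c(\lambda)$ is not periodic, so
\eqref{eq:gap} and Lemma \ref{th:lower} give
\begin{gather*}
 0\le g_n(\lambda)-u_n(\lambda)=O(n/d^n)\quad\text{as }n\to\infty.
\end{gather*}
Lemma \ref{th:mean} now yields \eqref{eq:potential}, and hence
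\eqref{eq:per}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:exact}]
By \eqref{eq:per}, the positive current $\Per_c(m)$ has mass $O(d^m)$ on each
compact subset of $\Lambda$. By Lemma \ref{th:difference}, the mass of
$\Per_c(n)-\Per_c^*(n)$ on that set is then
$O(\sum_{m\le n/2}d^m)=O(d^{n/2})$. Dividing by $d^n+1$ and using
\eqref{eq:per} again, we obtain \eqref{eq:exact}.
\end{proof}

\end{document}
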